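\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dz}[1]{\left\|#1\right\|_{\Z}}

\title{The Complexity of Just-in-Time Level Scheduling and\\ House-Monotone Quota Apportionment in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\sc Maximum Deviation Just-in-Time Problem}, we are given demands $d_1,\dots,d_n$ for $n$ product types, with sum $D$, and a bound $B$.
The task is to decide whether the $D$ units can be ordered so that, for every $t$ and $i$, the number of units of type $i$ among the first $t$ differs from $td_i/D$ by at most $B$.
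Steiner and Yeomans (Management Science, 1993) solved the problem in time polynomial in $D$.
Brauner and Crama (Discrete Applied Mathematics, 2004) showed that it belongs to $\mathsf{coNP}$ when the demands are written in binary, and left open whether it can be solved in polynomial time.

We prove that the problem is $\mathsf{coNP}$-complete.
Although a deviation below $1$ is always attainable, it is $\mathsf{NP}$-hard to distinguish instances of optimum at most $7/8$ from instances of optimum above $1-\eps$.

On the positive side, we show that the best possible worst-case deviation, $1-1/(2n-2)$, is attained by a schedule whose state at any given time can be computed with $\mathcal O(n^3\log D)$ arithmetic operations.
As an application, we obtain an apportionment method that is house monotone, satisfies quota, and runs in time polynomial in the binary length of the populations and of the house size.
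\end{abstract}

\section{Introduction}
\label{sec:intro}
This paper is about sequences in which every symbol appears, in every prefix, almost exactly in proportion to a prescribed rate.
A prominent example is the \emph{level scheduling} of mixed-model assembly lines, formalized by Miltenburg~\cite{Miltenburg}.
There are $n\ge2$ product types with positive integer \emph{demands} $d_1,\dots,d_n$.
Write $D=\sum_i d_i$, and call $r_i=d_i/D$ the \emph{rate} of type $i$.
A \emph{schedule} assigns a type to each of the slots $1,\dots,D$ so that type $i$ receives $d_i$ slots.
If $x_i(t)$ denotes the number of slots of type $i$ among the first $t$, then the \emph{deviation} of the schedule is
\[
  \max_{i,t}\ |x_i(t)-tr_i| \enspace .
\]
Let $B^\star(d)$ be the least deviation of a schedule.
The {\sc Maximum Deviation Just-in-Time Problem} ({\sc MDJIT}) takes as input the demands and a rational number $B$, and asks whether $B^\star(d)\le B$.
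In discrepancy theory, the same objective is known from the \emph{chairman assignment problem}.
Meijer~\cite{Meijer} and Tijdeman~\cite{Tijdeman} proved that $B^\star(d)\le 1-1/(2n-2)$, and no smaller bound depending only on $n$ is valid.

Steiner and Yeomans~\cite{SteinerYeomans} reduced {\sc MDJIT} to a perfect matching problem in a convex bipartite graph with $2D$ vertices.
Kubiak and Sethi~\cite{KubiakSethi} treated objectives that sum up the deviations by a reduction to the assignment problem.
These algorithms are only pseudo-polynomial, because the input consists of $n$ numbers and has length $\mathcal O(n\log D)$.
Brauner and Crama~\cite{BraunerCrama} studied {\sc MDJIT} in this \emph{high-multiplicity} encoding.
They turned Hall's theorem into an arithmetic feasibility criterion, and deduced that the problem is in $\mathsf{coNP}$ and is solvable in polynomial time for fixed~$n$.
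They left open whether it is polynomial-time solvable or $\mathsf{coNP}$-complete in general.
The book by Kubiak~\cite{Kubiak} surveys the area, including the classification of the instances with $B^\star(d)<1/2$.

\subsection*{Our results}
Our first main result settles the complexity of {\sc MDJIT}, with a gap that reaches up to the universal bound~$1$.

\begin{theorem}
\label{thm:hard}
  For every fixed $\eps>0$, it is $\mathsf{NP}$-hard to distinguish demand vectors with $B^\star(d)>1-\eps$ from demand vectors with $B^\star(d)\le 7/8$.
  In particular, {\sc MDJIT} is $\mathsf{coNP}$-complete, even for any fixed rational $B\in[7/8,1)$.
  Unless $\mathsf P=\mathsf{NP}$, the value $B^\star(d)$ cannot be approximated in polynomial time within any constant factor smaller than $8/7$.
\end{theorem}

The reduction starts from the shortest vector problem in the maximum norm~\cite{Dinur}, and passes through simultaneous Diophantine approximation.
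The latter was shown to be hard by Lagarias~\cite{Lagarias}, and Eisenbrand and Rothvo{\ss}~\cite{EisenbrandRothvoss} used it to prove that schedulability of periodic real-time tasks is $\mathsf{coNP}$-hard.
In {\sc MDJIT} we cannot choose deadlines freely.
The rates determine every constraint, they sum to exactly one, and the no-instances of the lattice problem must leave a constant margin at all times.
We obtain this margin by slightly perturbing the rates $1/2,1/4,1/8,\dots$, and by splitting most of them into four types that create slack unless their phases nearly agree.

Our second main result concerns the construction of schedules.
A schedule has exponential length, so the natural goal is to answer queries about one fixed schedule.
Brauner, Crama, Grigoriev and van de Klundert~\cite{Framework} call an algorithm \emph{pointwise polynomial} if it does so in polynomial time per query.
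Tijdeman's construction fills the slots one after the other, and needs $h$ steps to reach slot $h$; see Berth\'e et al.~\cite{Berthe} for a recent study of it.
We show that the same guarantee can be had without visiting the earlier slots.

\begin{theorem}
\label{thm:algo}
  For every demand vector $d$ there is a schedule of deviation at most $1-1/(2n-2)$ with the following property.
  Given $d$ and $h\in\{1,\dots,D\}$, a deterministic algorithm computes $x_1(h),\dots,x_n(h)$ with $\mathcal O(n^3\log D)$ arithmetic operations on integers of $\mathcal O(\log D)$ bits.
\end{theorem}

The algorithm repeatedly halves the interval of slots that is available to a unit, while keeping the instance feasible.
The obstacle is that feasibility is hard to test, by Theorem~\ref{thm:hard}.
However, at every time scale the types that are fast at that scale can be merged into a single type.
The merged instance is easy to test, and the types can be separated again one scale later.

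Level scheduling is closely related to \emph{apportionment}~\cite{Bautista}, where $h$ seats are divided among $n$ states with populations $d_1,\dots,d_n$.
A method \emph{satisfies quota} if state $i$ always receives $\lfloor hr_i\rfloor$ or $\lceil hr_i\rceil$ seats.
It is \emph{house monotone} if no state loses a seat when $h$ grows.
Hamilton's method has the first property but not the second, and for divisor methods it is the other way round~\cite{BYbook}.
Balinski and Young~\cite{BYquota} found a method with both properties, and Still~\cite{Still} described all such methods.
G\"olz, Peters and Procaccia~\cite{GPP} gave a randomized one that is also proportional in expectation.
These methods hand out the seats one by one, or round a matching with a vertex for each seat.
To our knowledge, none was known to run in time polynomial in the input length.

\begin{corollary}
\label{cor:app}
  There is a house-monotone apportionment method that satisfies quota and runs in time polynomial in $n$, $\log D$ and $\log h$.
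\end{corollary}

Finally, the same approach gives access to optimal schedules, provided that the feasibility test can be afforded.

\begin{theorem}
\label{thm:opt}
  For every $d$ there is a schedule of deviation $B^\star(d)$ for which $x(h)$ can be computed from $d$ and $h$ in polynomial time with an $\mathsf{NP}$ oracle.
  For fixed $n$, no oracle is needed.
\end{theorem}

Sect.~\ref{sec:pre} introduces notation and recalls the matching formulation.
In Sect.~\ref{sec:simple}, we prove a version of the Meijer--Tijdeman bound for merged types.
Sect.~\ref{sec:dio} provides the Diophantine background for the reduction, which is given in Sect.~\ref{sec:hard}.
The algorithm and its consequences are the subject of Sect.~\ref{sec:algo}.
Sect.~\ref{sec:discussion} lists open questions.

\section{Preliminaries}
\label{sec:pre}
Times are integers between $0$ and $D$, and $(s,t]$ denotes the set of slots $\{s+1,\dots,t\}$.
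The distance from a real number $\theta$ to the nearest integer is denoted by $\dz{\theta}$.

It is convenient to give each type its own bound $B_i\in[0,1)$.
We call $\delta_i=1-B_i$ the \emph{margin} of type $i$.
The requirement $|x_i(t)-tr_i|\le B_i$ means that $L_i(t)\le x_i(t)\le U_i(t)$, where
\[
  L_i(t)=\lceil tr_i-B_i\rceil \qquad\text{and}\qquad U_i(t)=\lfloor tr_i+B_i\rfloor \enspace .
\]
Thus $L_i(t)$ is the largest integer strictly below $tr_i+\delta_i$, and $U_i(t)$ is the smallest integer strictly above $tr_i-\delta_i$.
Both functions are non-decreasing, grow by at most one per slot, and take the values $0$ and $d_i$ at the times $0$ and $D$.
For $s\le t$, let $N_i(s,t)=\max\{0,L_i(t)-U_i(s)\}$.
We will often use that
\begin{align}
  N_i(s,t)&<(t-s)r_i+2\delta_i \enspace , \label{eq:upper}\\
  N_i(s,t)&=L_i(t)-U_i(s)\qquad\text{if } (t-s)r_i>1-2\delta_i \enspace . \label{eq:full}
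\end{align}
The second statement holds because $L_i(t)-U_i(s)$ is an integer that is at least $(t-s)r_i-2B_i$.

For $1\le j\le d_i$, the \emph{job} $(i,j)$ has \emph{release time} $\alpha=\max\{s:U_i(s)<j\}$, \emph{deadline} $\beta=\min\{t:L_i(t)\ge j\}$, and \emph{window} $(\alpha,\beta]$.
Exactly $N_i(s,t)$ jobs of type $i$ satisfy $\alpha\ge s$ and $\beta\le t$.

A \emph{window system} is a family of $D$ non-empty intervals in $(0,D]$.
It is \emph{feasible} if the slots can be matched to the windows so that each slot lies in its window.
An interval $(s,t]$ is \emph{overloaded} if it contains more than $t-s$ windows.
Every union of windows splits into maximal intervals, so by Hall's theorem a window system is feasible if and only if no interval is overloaded.
This gives the following known criterion, whose short proof we include.

\begin{lemma}[Steiner and Yeomans~\cite{SteinerYeomans}; Brauner and Crama~\cite{BraunerCrama}]
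\label{lem:hall}
  The following are equivalent:
  (i) some schedule satisfies $|x_i(t)-tr_i|\le B_i$ for all $i$ and $t$;
  (ii) the windows of the jobs form a feasible window system;
  (iii) $\sum_i N_i(s,t)\le t-s$ for all $0\le s\le t\le D$.
  Moreover, every matching as in (ii) is a schedule as in (i).
\end{lemma}
\begin{proof}
  Condition (iii) for $s=t$ says that no window is empty, and for $s<t$ it says that $(s,t]$ is not overloaded.
  Hence (ii) and (iii) are equivalent.
  In a schedule as in (i), the $j$-th slot of type $i$ lies in the window of $(i,j)$.
  Conversely, a matching satisfies $x_i(t)\ge N_i(0,t)=L_i(t)$ and $d_i-x_i(t)\ge N_i(t,D)=d_i-U_i(t)$.
\end{proof}

\begin{lemma}
\label{lem:windows}
  Every window of type $i$ has length less than $1/r_i+2$.
  An interval $(s,t]$ meets fewer than $(t-s)r_i+2$ windows of type $i$.
\end{lemma}
\begin{proof}
  The window $(\alpha,\beta]$ of $(i,j)$ satisfies $(\alpha+1)r_i+B_i\ge j$ and $(\beta-1)r_i-B_i\le j-1$.
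  Therefore $(\beta-\alpha-2)r_i\le 2B_i-1<1$.
  If the window meets $(s,t]$, then $L_i(s)<j\le U_i(t)$, and $U_i(t)-L_i(s)\le(t-s)r_i+2B_i$.
\end{proof}

\section{A Simple Bound for Merged Types}
\label{sec:simple}
In this section, let $\delta=1/(2n-2)$.
For a set $F$ of types, we define an instance $\I_F$ as follows.
Every type outside $F$ keeps its demand and has margin $\delta$.
If $F\neq\emptyset$, the types in $F$ are replaced by one \emph{merged type}, also denoted by $F$.
It has demand $\sum_{i\in F}d_i$, rate $r_F=\sum_{i\in F}r_i$, and margin $|F|\delta\le1$.
Merged types resemble the supertasks of Moir and Ramamurthy~\cite{MoirRamamurthy}.
The case $F=\emptyset$ of the next lemma is the bound of Meijer and Tijdeman.

\begin{lemma}
\label{lem:merged}
  For every $F$, the windows of $\I_F$ form a feasible window system.
\end{lemma}
\begin{proof}
  We verify condition (iii) of Lemma~\ref{lem:hall}.
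  Fix $s\le t$, and let $P$ be the set of types of $\I_F$ with $N_i(s,t)>0$.
  We may assume that $P\ne\emptyset$.
  If $P$ misses some type, then the margins in $P$ add up to at most $(n-1)\delta=1/2$.
  By~\eqref{eq:upper}, the integer $\sum_{i\in P}N_i(s,t)$ is then smaller than $t-s+1$.

  Otherwise the sum equals $\sum_iL_i(t)-\sum_iU_i(s)$.
  All margins add up to $n\delta\le1$, so $\sum_iL_i(t)<t+1$ and $\sum_iU_i(s)>s-1$.
  By integrality, the difference is at most $t-s$.
\end{proof}

On long intervals, splitting a merged type does not increase the load.

\begin{lemma}
\label{lem:split}
  Let $F'\subseteq F\neq\emptyset$, and let $P$ be the set of types of $\I_{F'}$ that arise from $F$.
  If $(t-s)r_i\ge1$ for every $i\in F$, then $\sum_{i\in P}N_i(s,t)\le N_F(s,t)$.
\end{lemma}
\begin{proof}
  By~\eqref{eq:full}, the left-hand side equals $\sum_{i\in P}L_i(t)-\sum_{i\in P}U_i(s)$.
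  The rates in $P$ add up to $r_F$, and the margins add up to $|F|\delta$.
  So the first sum is an integer below $tr_F+|F|\delta$, and hence at most $L_F(t)$.
  In the same way, the second sum is at least $U_F(s)$.
\end{proof}

\section{Diophantine background}
\label{sec:dio}
Dinur~\cite{Dinur} showed that the shortest vector of a $k$-dimensional lattice in the maximum norm is hard to approximate within $k^{\Omega(1/\log\log k)}$, under deterministic reductions.
We only need constant factors.

\begin{theorem}[Dinur~\cite{Dinur}]
\label{thm:dinur}
  Let $C\ge1$ be a constant.
  Given an integer matrix $V_0$ with linearly independent columns and a positive integer $\lambda$, it is $\mathsf{NP}$-hard to distinguish the following two cases:
  some non-zero integer vector $z$ satisfies $\|V_0z\|_\infty\le\lambda$, or every non-zero integer vector $z$ satisfies $\|V_0z\|_\infty>C\lambda$.
\end{theorem}

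We translate this into a statement about the multiples of a single real number.
The translation uses that $\dz{2\theta}=2\dz{\theta}$ whenever $\dz{\theta}<1/4$.
Consequently, if $P$ is a power of two, then
\begin{equation}
\label{eq:doubling}
  \dz{\theta},\ \dz{2\theta},\ \dz{4\theta},\ \dots,\ \dz{P\theta}<\frac14 \qquad\Longrightarrow\qquad \dz{\theta}<\frac1{4P} \enspace .
\end{equation}

\begin{lemma}
\label{lem:dio}
  Fix $\eps\in\{1/4,1/8,1/16,\dots\}$, and let $H=16/\eps$.
  Given integers $a_1,\dots,a_m$, $c$ and $Q\ge1$, it is $\mathsf{NP}$-hard to distinguish the following two cases.
  \begin{itemize}
    \item[(Y)] There is a multiple $\sigma\in[0,1)$ of $1/Q$ such that $\dz{a_j\sigma}<\eps$ for all $j$, and the fractional part of $c\sigma$ lies in $[1/H,\eps)$.
    \item[(N)] Every real $\sigma$ with $\dz{a_j\sigma}<1/4$ for all $j$ satisfies $\dz{c\sigma}\le 1/(4H)$.
  \end{itemize}
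\end{lemma}
\begin{proof}
  Take an instance $(V_0,\lambda)$ of Theorem~\ref{thm:dinur} with $C=2/\eps$.

  \paragraph{A distinguished linear function}
  Let $V$ be the block diagonal matrix with one copy of $V_0$ for each row of $V_0$, and let $k$ be its number of columns.
  Write $z=(z^{(1)},z^{(2)},\dots)$ accordingly, and define $b_0\in\Z^k$ by $b_0^Tz=\sum_j(V_0z^{(j)})_j$.
  In the no-case, every non-zero $z\in\Z^k$ still satisfies $\|Vz\|_\infty>C\lambda$.
  In the yes-case, a suitable integer multiple of the short vector has norm at most $\lambda$ and a coordinate $j$ larger than $\lambda/2$.
  Placing it in block $j$ gives a vector $z\in\Z^k$ with
  \begin{equation}
  \label{eq:witness}
    \|Vz\|_\infty\le\lambda\qquad\text{and}\qquad \lambda/2<b_0^Tz\le\lambda \enspace .
  \end{equation}

  \paragraph{Linear forms modulo one}
  We choose three positive integer powers of two of polynomial length.
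  The number $\Lambda$ satisfies $\lambda\le\Lambda<2\lambda$.
  The number $S$ is at least the $\ell_1$-norm of $b_0$ and of every row of $V$.
  The number $Z$ bounds $\|z\|_\infty$ for all $z$ with $\|Vz\|_\infty\le\lambda$; it can be computed by Cramer's rule.
  Let $K=2SZ\Lambda/\eps$ and $b=SZb_0$.

  To \emph{test} a vector $a$ at \emph{level} $P$ means to put $a,2a,4a,\dots,Pa$ into a set $\mathcal A\subseteq\Z^k$.
  For every unit vector $e_j$, we test $Ke_j$ at level $8S$ and $e_j$ at level $S\Lambda$.
  We also test every row of $V$ at level $SZ$.
  The set $\mathcal A$ has polynomial size.

  In the yes-case, let $y=z/K$ with $z$ as in~\eqref{eq:witness}.
  Tests of the first kind give integer values $a^Ty$.
  The other tests give $|a^Ty|\le SZ\Lambda/K=\eps/2$.
  Furthermore, $b^Ty=\eps\, b_0^Tz/(2\Lambda)$ lies in $(\eps/8,\eps/2]=(2/H,\eps/2]$.

  In the no-case, we claim that every $y\in\R^k$ with $\dz{a^Ty}<1/4$ for all $a\in\mathcal A$ satisfies $\dz{b^Ty}\le1/(4H)$.
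  By~\eqref{eq:doubling}, for all $i$ and $j$ we have
  \[
    \dz{Ky_j}<\frac1{32S},\qquad \dz{y_j}<\frac1{4S\Lambda},\qquad \dz{(Vy)_i}<\frac1{4SZ} \enspace .
  \]
  After subtracting an integer vector from $y$, we may assume that $\|y\|_\infty<1/(4S\Lambda)$.
  Then $\|Vy\|_\infty<1/4$, so the third inequality says that $\|Vy\|_\infty<1/(4SZ)$.
  Write $Ky=z+\xi$ with $z\in\Z^k$ and $\|\xi\|_\infty<1/(32S)$.
  We get
  \[
    \|Vz\|_\infty<\frac{K}{4SZ}+\frac1{32}=\frac{\Lambda}{2\eps}+\frac1{32}<C\lambda \enspace ,
  \]
  and therefore $z=0$.
  Hence $|b^Ty|=\eps\,|b_0^T\xi|/(2\Lambda)\le\eps/64=1/(4H)$, as claimed.

  \paragraph{Reduction to one variable}
  Let $W$ be a multiple of $K$ of polynomial length such that $W\ge 2H\|a\|_1$ for every $a\in\mathcal A\cup\{b\}$.
  Put $w=(1,W,\dots,W^{k-1})$.
  We output the integers $a^Tw$ for $a\in\mathcal A$ as $a_1,\dots,a_m$, together with $c=b^Tw$ and $Q=W^k$.
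  In the no-case, (N) follows by taking $y=\sigma w$ above.

  In the yes-case, let $u_j$ be the fractional part of $y_j=z_j/K$, and let $\sigma$ be the fractional part of $\sum_ju_jW^{1-j}$.
  This is a multiple of $1/Q$.
  As $Wu_j$ is an integer for every $j$, we have
  \[
    W^{i-1}\sigma\equiv y_i+\sum_{j>i}u_jW^{i-j}\pmod 1 \enspace ,
  \]
  where the last sum lies in $[0,2/W]$.
  So for each $a\in\mathcal A\cup\{b\}$, the numbers $(a^Tw)\sigma$ and $a^Ty$ differ modulo one by at most $2\|a\|_1/W\le1/H=\eps/16$.
  This proves (Y).
\end{proof}

\section{Hardness of the Maximum Deviation Just-in-Time Problem}
\label{sec:hard}
We now prove Theorem~\ref{thm:hard}.
We may assume that $\eps\in\{1/4,1/8,\dots\}$, and we start from an instance of Lemma~\ref{lem:dio}.
Repeat every $a_j$ exactly $2(H+1)$ times, and denote the resulting list by $a_1,\dots,a_g$.
Set
\[
  M=g+H+2,\qquad A=\max\{1,|a_1|,\dots,|a_g|,H|c|\},\qquad D=2^{M+5}AQ \enspace .
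\]
We divide the total rate into $M+1$ \emph{streams}, with rates $\rho_j=2^{-j}$ for $j\le M$ and $\rho_{M+1}=2^{-M}$.
The types are as follows.
\begin{itemize}
  \item Each stream $j\le g$ gives a \emph{group} $G_j$ of four types, with rates
  \[
    \frac{\rho_j}4,\qquad\frac{\rho_j}4,\qquad\frac{\rho_j}4+\frac{a_j}D,\qquad\frac{\rho_j}4-\frac{a_j}D \enspace .
  \]
  \item Each stream $j\in\{g+1,g+2\}$ gives one \emph{spacer} type of rate $\rho_j$.
  \item Each of the $H+1$ streams $j\ge g+3$ gives one \emph{detector} type of rate $\rho_j+\nu_jc/D$.
  Here $\nu_j=-1$ for $j\le M$ and $\nu_{M+1}=H$, so that $\sum_j\nu_j=0$.
\end{itemize}
Before the perturbation by multiples of $1/D$, every rate is at least $2^{-M}$, and every perturbation is at most $2^{-M-5}$ in absolute value.
So each rate is changed by a factor between $31/32$ and $33/32$.
In particular, all rates are positive, and every detector has a smaller rate than every group type.
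The rates add up to one, and the demands $d_i=Dr_i$ are integers of polynomial length.

Informally, at time $t=\sigma D$ the detectors need one slot too many if $c\sigma$ is slightly above an integer.
A group $G_j$ can give up a slot whenever $a_j\sigma$ is far from an integer.

\begin{lemma}
\label{lem:yes}
  In case (Y), we have $B^\star(d)>1-\eps$.
\end{lemma}
\begin{proof}
  Suppose that a schedule has deviation at most $1-\eps$.
  If $q$ is an integer with $tr_i>q-\eps$, then $x_i(t)>q-1$, and so $x_i(t)\ge q$.

  Take $\sigma$ as in (Y), and let $t=\sigma D$.
  Then $t$ is a multiple of $2^{M+5}$, so every $t\rho_j/4$ is an integer.
  For $i\in G_j$, the number $tr_i$ is at distance less than $\eps$ from an integer, and these four integers add up to $t\rho_j$.
  Thus $G_j$ has at least $t\rho_j$ slots by time $t$.
  The same holds for the spacer of stream $j$.

  Write $c\sigma=\kappa+\psi$ with $\kappa\in\Z$ and $1/H\le\psi<\eps$.
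  The detector of a stream $j\le M$ has $tr_i=t\rho_j-\kappa-\psi$, and therefore at least $t\rho_j-\kappa$ slots.
  The last detector has $tr_i=t\rho_{M+1}+H\kappa+H\psi$, and therefore at least $t\rho_{M+1}+H\kappa+1$ slots.
  In total, at least $t+1$ of the first $t$ slots are used, a contradiction.
\end{proof}

For the other direction, we compare each stream with a reference schedule.

\begin{lemma}
\label{lem:streams}
  There are non-decreasing integer functions $Y_1,\dots,Y_{M+1}$ such that $\sum_jY_j(t)=t$ and $|Y_j(t)-t\rho_j|\le1/2$ for all $j$ and $t$.
\end{lemma}
\begin{proof}
  If the remainder of $t$ modulo $2^M$ is at most $2^{M-1}$, let $Z_j(t)=\lfloor t/2^j\rfloor$ for $j=0,\dots,M$.
  Otherwise, let $Z_j(t)=\lceil t/2^j\rceil$ for all these $j$.
  Put $Y_j=Z_{j-1}-Z_j$ for $j\le M$, and $Y_{M+1}=Z_M$.
  The sum telescopes to $t$.
  The error bound holds for $j=M+1$ by the choice of rounding.
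  For $j\le M$, it follows from $\lfloor2\theta\rfloor-\lfloor\theta\rfloor=\lfloor\theta+\frac12\rfloor$ and $\lceil2\theta\rceil-\lceil\theta\rceil=\lceil\theta-\frac12\rceil$.
  Finally, $Y_j(t+1)-Y_j(t)\ge\rho_j-1>-1$, so $Y_j$ is non-decreasing.
\end{proof}

\begin{lemma}
\label{lem:no}
  In case (N), we have $B^\star(d)\le7/8$.
\end{lemma}
\begin{proof}
  Give every type the margin $1/8$, and fix times $s\le t$.
  We abbreviate $N_i=N_i(s,t)$ and $\Delta_j=Y_j(t)-Y_j(s)$.
  Then $\Delta_j\ge0$ and $\Delta_j\ge(t-s)\rho_j-1$.
  Since $\sum_j\Delta_j=t-s$, Lemma~\ref{lem:hall} shows that it suffices to prove
  \begin{equation}
  \label{eq:goal}
    \sum_iN_i\le\sum_j\Delta_j \enspace .
  \end{equation}

  \begin{claim}
  \label{cl:slack}
    For every group $G_j$ and every time $\tau$, we have $\sum_{i\in G_j}L_i(\tau)\le Y_j(\tau)\le\sum_{i\in G_j}U_i(\tau)$.
    If $\dz{a_j\tau/D}\ge1/4$, then both inequalities are strict.
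  \end{claim}
  \begin{proof}[Proof of Claim~\ref{cl:slack}]
  \renewcommand{\qedsymbol}{$\Diamond$}
    Write $L_i(\tau)=\tau r_i+1/8-\varphi_i$ with $\varphi_i\in(0,1]$.
    As $Y_j(\tau)\ge\tau\rho_j-1/2$, we get
    \[
      \sum_{i\in G_j}L_i(\tau)-Y_j(\tau)\le1-\sum_{i\in G_j}\varphi_i \enspace .
    \]
    The left-hand side is an integer, so it is at most zero.

    Now let $\theta=\dz{a_j\tau/D}\in[1/4,1/2]$.
    Modulo one, the four numbers $\varphi_i$ are $\varphi,\varphi,\varphi+\theta,\varphi-\theta$ for some $\varphi$.
    We add up the differences between the four numbers and the smallest one.
    \begin{itemize}
      \item If the smallest one is congruent to $\varphi$, the total is $\theta+(1-\theta)=1$.
      \item If it is congruent to $\varphi+\theta$, the total is at least $2(1-\theta)\ge1$.
      \item Otherwise it is congruent to $\varphi-\theta$ with $\theta<1/2$, and the total is $4\theta\ge1$.
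    \end{itemize}
    The smallest number is positive, so $\sum_i\varphi_i>1$, and the first inequality of the claim is strict.

    For the second inequality, write $U_i(\tau)=\tau r_i-1/8+\varphi_i'$ with $\varphi'_i\in(0,1]$.
    These four numbers have the same pattern modulo one, and the same argument applies.
  \end{proof}

  \begin{claim}
  \label{cl:group}
    Every group satisfies $\sum_{i\in G_j}N_i\le\Delta_j$.
  \end{claim}
  \begin{proof}[Proof of Claim~\ref{cl:group}]
  \renewcommand{\qedsymbol}{$\Diamond$}
    If all four terms are positive, this follows from Claim~\ref{cl:slack}.
    If none is positive, there is nothing to prove.
    So assume that between one and three terms are positive, and let $N\ge1$ be the largest one.
    Put $w=(t-s)\rho_j$.
    Since $w\le\Delta_j+1$, it suffices to show that the sum is smaller than $w$.

    By~\eqref{eq:upper}, we have $w>\frac{32}{33}(4N-1)$.
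    For $N\ge2$, this gives $w>3N$, as required.
    For $N=1$, it gives $w>2$, which settles the case of at most two positive terms.
    If three terms are positive, then one of them belongs to a type of rate exactly $\rho_j/4$, and~\eqref{eq:upper} gives $w>3$.
  \end{proof}

  The spacer $i$ of stream $j$ satisfies $L_i\le Y_j\le U_i$ at all times, and so $N_i\le\Delta_j$.
  If $N_i=0$ for all detectors, then~\eqref{eq:goal} follows.

  Assume therefore that some detector $i$ has $N_i>0$.
  By~\eqref{eq:upper}, it satisfies $(t-s)r_i>3/4$.
  The group types have larger rates, so~\eqref{eq:full} shows that $N_i=L_i(t)-U_i(s)$ for each of them.
  Call a time $\tau$ \emph{quiet} if $\dz{a_j\tau/D}<1/4$ for all $j$.
  There are two cases.

  \medskip\noindent\textbf{Case 1.} \emph{One of $s$ and $t$ is not quiet.}
  Every $a_j$ occurs $2(H+1)$ times in the list.
  By Claim~\ref{cl:slack}, at least $2(H+1)$ groups therefore satisfy $\sum_{i\in G_j}N_i\le\Delta_j-1$.
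  The rates of the detectors add up to $\sum_{j\ge g+3}\rho_j$.
  By~\eqref{eq:upper}, their total contribution is at most
  \[
    (t-s)\sum_{j\ge g+3}\rho_j+\frac{H+1}4\ \le\ \sum_{j\ge g+3}\Delta_j+\frac54(H+1) \enspace .
  \]
  The groups make up for this excess, and~\eqref{eq:goal} holds.

  \medskip\noindent\textbf{Case 2.} \emph{Both $s$ and $t$ are quiet.}
  By (N), for $\tau\in\{s,t\}$ there is an integer $\kappa(\tau)$ with $|c\tau/D-\kappa(\tau)|\le1/(4H)$.
  For the detector $i$ of stream $j$, define $X_i(\tau)=Y_j(\tau)+\nu_j\kappa(\tau)$.
  Then $|X_i(\tau)-\tau r_i|\le1/2+1/4$, and hence $L_i(\tau)\le X_i(\tau)\le U_i(\tau)$.

  We claim that $X_i(t)\ge X_i(s)$.
  This is clear if $\kappa(s)=\kappa(t)$.
  Otherwise $|c|(t-s)/D\ge1/2$, so $t-s\ge D/(2A)\ge2^{M+4}$.
  In that case $X_i(t)-X_i(s)\ge(t-s)r_i-3/2>0$.

  Thus $N_i\le X_i(t)-X_i(s)$ for every detector.
  Since $\sum_j\nu_j=0$, these upper bounds add up to $\sum_{j\ge g+3}\Delta_j$.
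  Together with the bounds for the groups and the spacers, this gives~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
  The construction takes polynomial time, so the first statement follows from Lemmas~\ref{lem:dio}, \ref{lem:yes} and~\ref{lem:no}.
  Choosing $\eps\le1-B$ shows that {\sc MDJIT} is $\mathsf{coNP}$-hard for every fixed $B\in[7/8,1)$.
  It belongs to $\mathsf{coNP}$, as observed in~\cite{BraunerCrama}: the answer is positive for $B\ge1$, and for $0\le B<1$ a pair $(s,t)$ violating Lemma~\ref{lem:hall}(iii) certifies a negative answer.
  The bound on approximation follows because $(1-\eps)/(7/8)$ tends to $8/7$ as $\eps$ tends to zero.
\end{proof}

The gap also carries over to objectives that sum up the deviations.

\begin{corollary}
  Given demands in binary and an exponent $p$ in unary, it is $\mathsf{NP}$-hard to compute the minimum of $\sum_{t=1}^D\sum_{i=1}^n|x_i(t)-tr_i|^p$ over all schedules.
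\end{corollary}
\begin{proof}
  Use Theorem~\ref{thm:hard} with $\eps=1/16$, and take $p=\mathcal O(\log(nD))$ with $(15/14)^p\ge nD$.
  In one case the minimum is at most $nD(7/8)^p\le(15/16)^p$, and in the other case it exceeds $(15/16)^p$.
\end{proof}

\section{A Pointwise Polynomial Algorithm for Level Schedules}
\label{sec:algo}
In this section we prove Theorems~\ref{thm:algo} and~\ref{thm:opt} and Corollary~\ref{cor:app}.
We first define a schedule by a procedure that looks at all $D$ jobs; see Algorithm~\ref{alg:halve}.
We then show that the outcome at a given slot depends on few decisions of the procedure, and simulate only those.
This way of answering queries follows the simulation of local algorithms by Parnas and Ron~\cite{ParnasRon}.

We use the margin $\delta=1/(2n-2)$ and the instances $\I_F$ of Sect.~\ref{sec:simple}.
Let $\ell_0$ be the least power of two with $\ell_0\ge D$.
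There is one \emph{phase} for each $\ell=\ell_0,\ell_0/2,\dots,1$.
In phase $\ell$, the types in
\[
  F_\ell=\{i:\ r_i\ge2/\ell\}
\]
are \emph{fast}, and the other types and their jobs are \emph{slow}.
Note that $F_\ell\subseteq F_{2\ell}$ and $F_1=\emptyset$.
Every job has a \emph{current window}, which is initially its window from Sect.~\ref{sec:pre} and is only changed while the job is slow.
From now on, release times and deadlines refer to current windows.

In phase $\ell$, the system $\W$ consists of the current windows of the slow jobs and the windows of the merged type $F_\ell$.
A slow job is \emph{long} if its current window has length greater than $\ell$.
The long jobs with $\lfloor\alpha/(4\ell)\rfloor=b$ form \emph{block} $b$, where $\alpha$ is the release time at the start of the phase.

\begin{algorithm}[h!]
\caption{A schedule of deviation at most $1-1/(2n-2)$.\label{alg:halve}}
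\begin{algorithmic}[1]
  \Statex \textbf{Input:} Demands $d_1,\dots,d_n$.
  \Statex \textbf{Output:} A slot for every job.
  \For{$\ell=\ell_0,\ell_0/2,\dots,1$}
    \State Form the system $\W$ of phase $\ell$, and divide the long jobs into blocks.
    \For{each even block in increasing order, and then each odd block in increasing order}
      \For{each job $(i,j)$ of the block, in lexicographic order}
        \State Let $(\alpha,\beta]$ be its current window, and let $\mu=\lfloor(\alpha+\beta)/2\rfloor$.
        \State Let $\W'$ arise from $\W$ by replacing this window with $(\alpha,\mu]$.
        \State \textbf{if} $\W'$ is feasible \textbf{then} shrink the window to $(\alpha,\mu]$ \textbf{else} shrink it to $(\mu,\beta]$. \label{st:test}
      \EndFor
    \EndFor
  \EndFor
  \State \textbf{return} the unique slot in the current window of each job.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
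\label{lem:invariant}
  The following statements hold throughout phase $\ell$.
  \begin{itemize}
    \item[(a)] Every window in $\W$ has length at most $2\ell$. At the end of the phase, no job is long.
    \item[(b)] Every window that has been changed has length at least $\ell/2$.
    \item[(c)] The system $\W$ is feasible.
  \end{itemize}
\end{lemma}
\begin{proof}
  At the start of the first phase, the statements follow from $\ell_0\ge D$ and Lemma~\ref{lem:merged}.
  Step~\ref{st:test} splits a window of length between $\ell+1$ and $2\ell$ into two parts, each of length between $\ell/2$ and $\ell$.
  A matching for $\W$ uses a slot in one of the two parts, so at least one choice keeps $\W$ feasible, and the algorithm makes such a choice.
  It remains to consider the transition from phase $2\ell$ to phase $\ell$.

  Jobs that were slow in phase $2\ell$ have windows of length at most $2\ell$ at its end.
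  All other windows of the new system belong to types of rate at least $1/\ell$.
  By Lemma~\ref{lem:windows}, they have length at most $\ell+1\le2\ell$.
  This proves (a).
  By (b) for phase $2\ell$, every changed window has length at least $\ell$, which gives (b).

  To prove (c), consider an interval $(s,t]$.
  If $t-s<\ell$, then it contains no changed window.
  All windows of the new system inside it are then windows of $\I_{F_\ell}$, so it is not overloaded by Lemma~\ref{lem:merged}.
  If $t-s\ge\ell$, then $(t-s)r_i\ge1$ for all $i\in F_{2\ell}$.
  By Lemma~\ref{lem:split}, the interval contains at most as many windows of the new system as of the old one.
  The old system was feasible, so again the interval is not overloaded.
\end{proof}

The next lemma shows that the test in Step~\ref{st:test} involves only a few intervals.

\begin{lemma}
\label{lem:test}
  The system $\W'$ is infeasible if and only if it has an overloaded interval $(s,t]$ with $\mu\le t<\beta$ and either $s=0$ or $\alpha-2\ell\le s\le\alpha$.
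  Moreover, we may require that $t$ is the deadline of a slow job in $\W'$, and that $s$ is zero or the release time of a slow job in $\W'$.
\end{lemma}
\begin{proof}
  An overloaded interval certifies infeasibility.
  Conversely, let $(s,t]$ be overloaded in $\W'$.
  It is not overloaded in $\W$, so it contains $(\alpha,\mu]$ but not $(\alpha,\beta]$.
  Hence $s\le\alpha$ and $\mu\le t<\beta$.

  Shrink $(s,t]$ to the smallest interval that contains the same windows of slow jobs.
  Removing one slot from either end loses at most one window of the merged type, since its functions $L$ and $U$ change by at most one per slot.
  So the interval remains overloaded.
  It still satisfies $s\le\alpha$ and $\mu\le t<\beta$, and its ends are now a release time and a deadline of slow jobs.

  Suppose that $s<\alpha-2\ell$.
  As $\W$ is feasible, at least $s$ of its windows have release time smaller than $s$.
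  These windows also belong to $\W'$, and they are not contained in $(s,t]$.
  They have length at most $2\ell$, so they are contained in $(0,t]$.
  Therefore $(0,t]$ contains more than $s+(t-s)$ windows, and we may replace $s$ by zero.
\end{proof}

The \emph{view} of an interval $(u,v]$ consists of two kinds of data:
the list of slow jobs whose current windows meet $(u,v]$, together with these windows;
and, for each slow type, the number of its jobs with deadline at most $u$.
Intervals are always understood to be intersected with $(0,D]$.
The view of an interval determines the views of its subintervals.

Slow types have rate less than $2/\ell$, and current windows are subsets of the original ones.
By Lemma~\ref{lem:windows}, the view of an interval of length $\mathcal O(\ell)$ therefore lists $\mathcal O(n)$ jobs.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
\leavevmode
  \paragraph{Correctness}
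  In the last phase no type is fast.
  By Lemma~\ref{lem:invariant}, the final windows have length one and form a feasible system.
  So Algorithm~\ref{alg:halve} matches every job to a slot of its original window.
  By Lemma~\ref{lem:hall}, the result is a schedule of deviation at most $1-\delta$.
  It depends only on $d$.

  \paragraph{Locality}
  By Lemma~\ref{lem:test}, the decision for a long job with release time $\alpha$ is determined by the view of its \emph{test interval} $(\alpha-2\ell,\alpha+2\ell]$.
  Indeed, for each interval $(s,t]$ in that lemma, this view gives the number of windows of slow jobs inside $(s,t]$.
  The merged type contributes $N_{F_\ell}(s,t)$ further windows, or none if $F_\ell=\emptyset$.

  Call the treatment of all blocks of one parity a \emph{round}.
  Jobs in different blocks of the same round have release times more than $4\ell$ apart.
  So the window of one of them lies entirely on one side of the test interval of the other, and shrinking it does not change the view of that interval.
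  Consequently, the blocks of a round can be processed independently of each other.

  Let $J(R)=(h-R,h+R]$.
  We claim that the view of $J(R+8\ell)$ before a round determines the view of $J(R)$ after it.
  Only jobs whose windows meet $J(R)$ can change the latter view.
  Their release times lie between $h-R-2\ell$ and $h+R$.
  The jobs in the same blocks thus have release times between $h-R-6\ell$ and $h+R+4\ell$.
  All these jobs appear in the view of $J(R+8\ell)$, and their test intervals lie in $J(R+8\ell)$.
  Running the algorithm on these blocks alone proves the claim.

  A phase has two rounds.
  So from the view of $J(32\ell)$ at the start of phase $\ell$, we obtain the view of $J(16\ell)$ at its end.
  To get the view of $J(32\cdot\ell/2)$ at the start of the next phase, we add the types that have just become slow.
  Their windows are unchanged, so their part of the view is given by the formulas of Sect.~\ref{sec:pre}.
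  The same formulas give the entire view at the start of the first phase.
  After the last phase we know the view of $J(16)$.
  From it we read off $x_i(h)$, which is the number of jobs of type $i$ with deadline at most $h$.

  \paragraph{Time complexity}
  There are $\mathcal O(\log D)$ phases.
  Each of them handles views with $\mathcal O(n)$ jobs, and performs $\mathcal O(n)$ tests.
  By Lemma~\ref{lem:test}, a test inspects $\mathcal O(n^2)$ intervals.
  After sorting the release times and the deadlines, the numbers of windows inside all these intervals can be tabulated with $\mathcal O(n^2)$ operations.
  This gives $\mathcal O(n^3\log D)$ operations in total.
  Since $n\le D$, all numerators and denominators that occur have $\mathcal O(\log D)$ bits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:app}]
  Write $h=qD+h'$ with $0\le h'<D$.
  Give state $i$ exactly $qd_i+x_i(h')$ seats, where $x$ is the schedule of Theorem~\ref{thm:algo} and $x(0)=0$.
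  This amounts to repeating that schedule periodically, so the method is house monotone.
  The number of seats differs from $hr_i$ by less than one, so the method satisfies quota.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
  The value $B^\star(d)$ is a multiple of $1/D$ and is smaller than one.
  We find it by binary search, using Lemma~\ref{lem:hall}(iii) and the oracle.
  We then run Algorithm~\ref{alg:halve} with the margin $1-B^\star(d)$, but without merging: the system $\W$ contains the original windows of all fast types.

  This system is feasible at the start, and it does not change between phases.
  Hence Lemma~\ref{lem:invariant} remains true.
  The first statement of Lemma~\ref{lem:test} also remains true, since its proof does not need the shrinking step.
  So every test is again determined by the view of the test interval.
  It asks for $s$ and $t$ in given ranges such that
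  \[
    f(s,t)+\sum_{i\in F_\ell}N_i(s,t)>t-s \enspace ,
  \]
  where the number $f(s,t)$ of windows of slow jobs inside $(s,t]$ is known from the view.
  This is a question in $\mathsf{NP}$.
  The simulation in the proof of Theorem~\ref{thm:algo} asks $\mathcal O(n\log D)$ such questions.

  For fixed $n$, split the ranges of $s$ and $t$ into $\mathcal O(n)$ intervals each, so that $f$ is constant on every pair of intervals.
  For each such pair and each $P\subseteq F_\ell$, we ask for integers $s$, $t$ in these intervals and integers $p_i$, $q_i$ for $i\in P$ with
  \[
    p_i<tr_i+\delta_i,\qquad q_i>sr_i-\delta_i,\qquad f+\sum_{i\in P}(p_i-q_i)>t-s \enspace .
  \]
  After clearing denominators, this is an integer program with at most $2n+2$ variables.
  For a fixed number of variables, integer programs are solvable in polynomial time by Lenstra's algorithm~\cite{Lenstra}.
  The binary search is handled in the same way, as in~\cite{BraunerCrama}.
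\end{proof}

\section{Discussion}
\label{sec:discussion}
We showed that computing the optimal deviation of a level schedule is $\mathsf{coNP}$-hard, even approximately, while the optimal worst-case guarantee can be met by a pointwise polynomial algorithm.

Several questions remain.
We have not tried to optimize the constant $7/8$, and we do not know for which fixed values $B\in[1/2,7/8)$ the problem is hard.
Our result for sums of deviations needs a growing exponent, so it does not cover the absolute and squared deviations considered by Miltenburg~\cite{Miltenburg}.
Finally, it would be interesting to know whether the method of Corollary~\ref{cor:app} can be made proportional in expectation, like that of G\"olz et al.~\cite{GPP}, without losing its polynomial run time.

\end{document}
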